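\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\CR}{\mathcal R}
\newcommand{\CM}{\mathcal M}
\newcommand{\sub}{\subseteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\fr}{\mathfrak}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}

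\title[Definable groups and the powers of two]{Groups definable with the powers of two as subgroups of o-minimal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to finite index and definable isomorphism, the groups definable in the real field with a predicate for $2^{\Z}$. They are the kernels of locally semialgebraic homomorphisms from semialgebraic groups to powers of $\R_{>0}/2^{\Z}$. More generally, let $\CR$ be any o-minimal expansion of the real field. We prove that either $\la\CR,2^{\Z}\ra$ defines the integers, or every group definable in it embeds definably into a group definable in $\CR$.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about groups definable in the real field with a predicate for the powers of two. Van den Dries \cite{vdd-two} showed that this structure is tame, although it is not o-minimal. It interprets both a real closed field and Presburger arithmetic, and each of the two has its own theory of definable groups. For the field we have the work of Pillay \cite{pillay} and Hrushovski--Pillay \cite{HP}, and for Presburger arithmetic that of Onshuus--Vicar\'ia \cite{OV}. The problem is to describe the groups which mix the two.

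The closest earlier results are the following. Fornasiero \cite{forn} endowed groups definable in d-minimal structures with a group topology. Eleftheriou \cite{el} proved a group chunk theorem which applies to our structure, and used it to recognize o-minimal groups in expansions by dense sets. Hrushovski, Peterzil and Pillay \cite{HPP} showed that universal covers of o-minimal groups become definable once a copy of $\la\Z,+\ra$ is available. Within o-minimality, groups which mix a linear part and a field part were analyzed by Eleftheriou and Peterzil \cite{EP}. We know of no earlier structure theorem for the groups definable with the powers of two. We prove one here, over every o-minimal expansion of the real field for which it can hold.

\subsection{The setting}
Fix a real number $\alpha>1$ and let $\Lambda=\alpha^{\Z}$. Let $\CR$ be an o-minimal expansion of the real field and let $\CM=\la\CR,\Lambda\ra$. The word \emph{definable} means definable in $\CM$, and we write \emph{$\CR$-definable} for definability in $\CR$. Parameters are always allowed.

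We say that $\CR$ has \emph{rational exponents} if every $\CR$-definable function $\R\to\R$ is, at $+\infty$, either eventually zero or asymptotic to $ct^r$ with $c\neq0$ and $r\in\Q$. The real field and $\R_{an}$ are examples.

\medskip
\emph{Except in Theorem \ref{thm2} and its proof, we assume that $\CR$ has rational exponents.}

\subsection{The structure theorem}
Let $\T=\R_{>0}/\Lambda$, viewed as the interval $[1,\alpha)$ with multiplication modulo $\Lambda$. This is a semialgebraic circle group. The projection $\R_{>0}\to\T$ is definable but not $\CR$-definable, and its kernel is $\Lambda$. Our main result says that essentially every definable group arises in the same way.

\begin{theorem}\label{thm1}
Let $G$ be a definable group. Then there are a definable subgroup $G_1$ of finite index in $G$, an $\CR$-definable group $N$, an integer $r\geq0$ and an exact sequence of definable homomorphisms
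\[
1\longrightarrow G_1\longrightarrow N\longrightarrow \T^r\longrightarrow 1 .
\]
\end{theorem}

\begin{remark}
1. No compactness, connectedness or commutativity is assumed. Since $\CM$ has definable choice, the theorem applies to interpretable groups as well.

2. In \cite{EP} the linear part of a definably compact group is central. Here the copies of $\Lambda$ in $G$ need not be central, and a connected definable group need not cover any $\CR$-definable group (Example \ref{ex-spiral}). For this reason we enlarge the discrete part of $G$ instead of dividing by it.

3. The passage to finite index is necessary (Example \ref{ex-dihedral}).
\end{remark}

\subsection{Arbitrary o-minimal structures}
The assumption on exponents is sharp.

\begin{theorem}\label{thm2}
For an o-minimal expansion $\CR$ of the real field, the following are equivalent.
\begin{enumerate}
\item Every definable group embeds definably into an $\CR$-definable group.
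\item The subset $\Z$ of $\R$ is not definable.
\item $\CR$ has rational exponents.
\end{enumerate}
\end{theorem}

The equivalence of (2) and (3) is due to Miller \cite{miller-tame} and Hieronymi \cite{hier}. The new implication is $(3)\Rightarrow(1)$.

\subsection{The real field}
Over the real field, the homomorphisms to $\T^r$ can be described without reference to $\CM$. Call a homomorphism of semialgebraic groups \emph{locally semialgebraic} if it is continuous and is semialgebraic on some neighborhood of the identity, for the group topologies.

\begin{theorem}\label{thm3}
Up to definable isomorphism and passage to a definable subgroup of finite index, the groups definable in $\la\R,+,\cdot,\alpha^{\Z}\ra$ are exactly the kernels of the locally semialgebraic homomorphisms $N\to\T^r$, where $N$ is a semialgebraic group and $r\geq 0$.
\end{theorem}

By \cite[Theorem A]{HWX}, this covers every expansion of the real field by an infinite discrete subgroup of $\GL_n(\mathbb C)$ which does not define the integers.

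\subsection{Notation}
For $n\in\Z^k$ we write $\alpha^n=(\alpha^{n_1},\dots,\alpha^{n_k})$. \emph{We regard $\Z^k$ as a definable group through the map $n\mapsto\alpha^n$.} Thus a map on $\Z^k$ is definable if the corresponding map on $\Lambda^k$ is. The inclusion $\Z\to\R$ is not definable in this sense.

We let $\lambda(x)$ be the largest element of $\Lambda$ which is at most $x$ if $x>0$, and $\lambda(x)=0$ otherwise. Lie algebras are denoted by the corresponding gothic letters, and $G^0$ is the identity component of a Lie group $G$. We use standard Lie theory \cite{var} freely.

\section{Preliminaries I: definable sets, the Lie structure and tame maps}

\subsection{Definable sets}
We give $\CR$ the language consisting of $<$ and a symbol for each $\CR$-definable function. The following is due to van den Dries \cite{vdd-two} for the real field and to Miller \cite[3.4 and 8.6]{miller-tame} in general.

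\begin{fact}\label{qe}
The theory of $\la\CR,\lambda\ra$ has quantifier elimination and a universal axiomatization. Every definable subset of $\R$ is the union of an open set and finitely many discrete sets.
\end{fact}

In particular, every definable function is given by a term. Also, $\CM$ has definable choice. Indeed, let $X\sub(0,1)$ be definable and nonempty. If $X$ has interior, choose the midpoint of the leftmost longest component of the interior. Otherwise $X$ has isolated points, and we choose the leftmost $x\in X$ farthest from $(X\setminus\{x\})\cup\{0,1\}$. Hence quotients of definable groups by definable normal subgroups are definable groups.

We need four consequences of Fact \ref{qe}. They are proved in the appendix.

\begin{lemma}\label{basic}\hfill
\begin{enumerate}
\item Let $f:X\to\R^e$ be definable. There are an $\CR$-definable family of sets $X_\gamma$ and an $\CR$-definable map $F$ such that the $X_\gamma$, $\gamma\in\Lambda^m$, partition $X$, and $f=F(\gamma,\cdot)$ on $X_\gamma$. In particular, a countable definable set is in definable bijection with a definable subset of some $\Z^k$.
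\item For every definable family of subsets of $\Z^k$ there are $q\geq1$ and nonzero integral linear forms $\ell_1,\dots,\ell_s$ such that each member of the family is a boolean combination of cosets of $q\Z^k$ and half-spaces $\{\ell_i\geq c\}$. In particular, each member is a Presburger set.
\item If $f:\Z^k\to\R^e$ is definable, then $\Z^k$ is a finite union of Presburger sets, on each of which $f(n)=\Phi(\alpha^n)$ for some $\CR$-definable $\Phi$.
\item If $g:\R\to\R^e$ is definable, then there is $k\geq1$ such that, for all $L,\epsilon>0$, there is an interval of length $L$ on which $g$ is $C^k$ and $\|g^{(k)}\|<\epsilon$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{linear}\hfill
\begin{enumerate}
\item Every definable homomorphism $\Z^r\to\R^e$ is zero.
\item Let $\phi:\Z^r\to\GL_e(\R)$ be a definable homomorphism. There are $q\geq1$ and a basis of $\R^e$ in which $\phi(qn)=\rho(\alpha^n)$ for all $n$, where $\rho$ is a diagonal matrix of Laurent monomials.
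\item If $M$ is a real matrix and $t\mapsto e^{tM}$ is definable on $\R$, then $M$ is nilpotent.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{basic}(3), along some arithmetic progression each coordinate of a definable sequence is zero or asymptotic to $c\alpha^{sn}$, with $s\in\Q$. This gives (1).

Let $\mu\in\mathbb C$ be an eigenvalue of an element in the image of $\phi$. Then $n\mapsto\mu^n$ is definable. So $|\mu|\in\alpha^{\Q}$, and $(\mu/|\mu|)^n$ converges along a progression, whence $\mu/|\mu|$ is a root of unity. A nontrivial Jordan block would make the inclusion $\Z\to\R$ definable. Thus suitable powers of the images of the generators are diagonalizable with eigenvalues in $\Lambda$. They commute, and (2) follows.

For (3), apply Lemma \ref{basic}(4) to $(e^{\mu t},e^{-\mu t})$, where $\mu$ is an eigenvalue of $M$. Its $k$-th derivative has norm at least $|\mu|^k$ everywhere, so $\mu=0$.
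\end{proof}

\subsection{The Lie structure}
The next proposition is proved by Pillay's method \cite{pillay}; compare \cite{forn}. We include the argument because we need the local $\CR$-definability.

\begin{prop}\label{lie}
Every definable group $G$ has the structure of a second countable Lie group, with the following properties.
\begin{enumerate}
\item There is a definable $C^3$ chart $\kappa$ from a ball around $0\in\R^d$ onto a neighborhood of $1=\kappa(0)$. In this chart, multiplication, inversion and each inner automorphism are $\CR$-definable near $0$.
\item A definable map from a subset of $\R$ to $G$ is defined and $C^1$ near all but countably many points of its domain.
\item Definable homomorphisms are continuous and, in the charts, $\CR$-definable near $0$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{basic}(1), $G$ is a disjoint union of countably many $\CR$-definable cells. Moreover, $G\times G$ is a countable union of $\CR$-definable sets, on each of which multiplication is $\CR$-definable with values in one cell, and likewise for inversion. Let $G^*$ be the disjoint union of the cells of largest dimension $d$, each identified with an open subset of $\R^d$.

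Fix a countable reduct of $\CR$, expanding the field, in which these data are $\emptyset$-definable. Genericity refers to this reduct. By Baire's theorem, generic points exist over every countable set. If $a,b\in G^*$ are independent generics, then $(a,b)$, $(a,ab)$ and $(ab,b)$ are interdefinable. So $ab$ is generic, and multiplication is $C^3$ and $\CR$-definable near $(a,b)$. The same holds for inversion near $a$.

Suppose that $g,h\in G$ and that both $a$ and $gah$ are generic. Then $x\mapsto gxh$ is $C^3$ and $\CR$-definable near $a$. Indeed, take $b,c$ independent generics over $a,g,h$, and factor the map as
\[
x\mapsto bx\mapsto bxc\mapsto gxc\mapsto gxh .
\]
At $x=a$, each step multiplies a pair of independent generics.

It follows that the sets $a^{-1}W$, for $W$ a neighborhood of $a$ in $G^*$, generate a filter which does not depend on the generic $a$. It also follows that, in the chart $\kappa(x)=a^{-1}\cdot(a+x)$, the group operations and the inner automorphisms are $C^3$ and $\CR$-definable near $0$. This makes $G$ a Lie group and gives (1). By Lindel\"of's theorem the generic points lie in countably many cosets of $G^0$. Every element is a product of two generics, so $G$ is second countable.

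Finally, let $f$ be a definable map from a subset of $\R^k$ to $G$, and enlarge the reduct by the data of Lemma \ref{basic}(1) for $f$. Let $x$ be a point of the domain which is generic in $\R^k$, and let $b\in G^*$ be generic over $x$. Then $(b',x')\mapsto b'f(x')$ is $C^3$ and $\CR$-definable near $(b,x)$, and $bf(x)$ is generic. Hence $f$ is $C^3$ and $\CR$-definable near $x$, in a translate of the chart. This gives (2) and, after translation, (3).
\end{proof}

We identify $\fr g$ with $\R^d$ through $\kappa$. The adjoint representation $\Ad$ is definable. So are limits in $G$ and velocities of definable curves, uniformly in parameters.

By (3), definable normal subgroups are closed. By the open mapping theorem, definable surjective homomorphisms are open. Thus closed definable subgroups and definable quotients carry their usual Lie structures.

\subsection{Tame maps}
\begin{defn}
Let $Y\sub\R^k$ be compact and $\CR$-definable. A map $\theta:Y\to G$ is \emph{tame} if, for every $y_0\in Y$, the map $y\mapsto\kappa^{-1}(\theta(y_0)^{-1}\theta(y))$ is defined, continuous and $\CR$-definable near $y_0$ in $Y$.
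\end{defn}

The following is immediate from Proposition \ref{lie} and the compactness of $Y$.

\begin{lemma}\label{tame}
Tame maps are definable, and the preimage of $1$ under a tame map is $\CR$-definable. Tame maps are closed under pointwise products, pointwise inverses and composition with definable homomorphisms. Tame maps into $\GL_e(\R)$ are $\CR$-definable. Every compact subset of $G$ lies in the image of a tame map.
\end{lemma}

For the last assertion, use finitely many translates of $\kappa$, restricted to a small closed ball.

\section{Preliminaries II: one-parameter subgroups and abelian groups}

Abelian groups are written additively in this section.

\subsection{Definable directions}
\begin{defn}
An element $\xi\in\fr g$ is a \emph{definable direction} if $t\mapsto\exp(t\xi)$ is definable on $\R$. A \emph{vector group} is a group definably isomorphic to some $\la\R^e,+\ra$. We identify a vector group with its Lie algebra.
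\end{defn}

If $\xi\neq0$ is a definable direction, then $t\mapsto\exp(t\xi)$ is injective. Indeed, by Lemma \ref{basic}(4), no nonzero discrete subgroup of $\la\R,+\ra$ is definable.

We find definable directions by taking limits of translates of curves, an idea which goes back to Peterzil and Steinhorn \cite{PeSt}.

\begin{lemma}\label{criterion}
Let $G$ be a definable abelian group, $\xi\in\fr g$, and $c_p:[0,1]\to G$ a definable family of $C^1$ curves. Assume that, for every $t>0$, the constant $t\xi$ is a uniform limit of velocities $c_p'$. Then $\xi$ is a definable direction.
\end{lemma}
\begin{proof}
We have $c_p(1)-c_p(0)=\exp\int_0^1c_p'$. So $\exp(t\xi)$ is the unique $g\in G$ with the following first order property: for every neighborhood $W$ of $g$ and every $\epsilon>0$, there is $p$ with $\sup\|c_p'-t\xi\|<\epsilon$ and $c_p(1)-c_p(0)\in W$.
\end{proof}

The next lemma is an analogue of the o-minimal splitting results in \cite{PeSta}.

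\begin{lemma}\label{lift}
Let $V$ be a normal vector subgroup of a definable group $G$. Then every definable direction of $G/V$ lifts to a definable direction of $G$.
\end{lemma}
\begin{proof}
We may assume that $G/V$ is the given one-parameter group, identified with $\R$. By Lemma \ref{linear}(3) it acts unipotently on $V$, so a nonzero $V$ contains a central line. By induction on $\dim V$, we may assume that $V$ is such a line. Then $G$ is abelian.

Let $s:\R\to G$ be a definable section and let $\xi$ be any lift of the direction. Near the points where $s$ is $C^1$, put $g=s'-\xi$, which takes values in $V$. Put $g=0$ on the remaining countable set. Apply Lemma \ref{basic}(4) to $g$ together with the characteristic function of that set. We obtain $k$, and arbitrarily long intervals on which $s$ is $C^1$, $g$ is $C^k$ and $g^{(k)}$ is arbitrarily small. If $[x,x+t]$ lies in such an interval, then by Taylor's formula the curve
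\[
u\mapsto s(x+u)-\sum_{j<k}g^{(j)}(x)\frac{u^{j+1}}{(j+1)!},\qquad 0\leq u\leq t,
\]
has velocity within $t^k\sup|g^{(k)}|$ of $\xi$. Rescale to $[0,1]$ and apply Lemma \ref{criterion}.
\end{proof}

\subsection{Abelian groups without definable directions}
\begin{lemma}\label{countablenet}
Let $G$ be a definable abelian group with no nonzero definable direction. Then $G=Y+B$, with $Y$ countable and definable and $B$ compact.
\end{lemma}
\begin{proof}
We show, by induction on $k$, that the image of every definable map $f:X\to G$ with $X\sub\Z^m\times\R^k$ lies in a set of this form. The case $k=0$ is trivial.

Write the points of $X$ as $(p,t)$, with $t\in\R$, and let $v_p$ be the velocity of $f(p,\cdot)$. Let $\Omega_p$ be the set of $t\neq0$ with a neighborhood on which:
\begin{itemize}
\item $f(p,\cdot)$ and $v_p$ are defined and $C^1$;
\item $\lambda(|t|)$, $\lambda(\|v_p\|)$ and the signs of the coordinates of $v_p'$ are constant.
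\end{itemize}
The components of $\Omega_p$ are bounded intervals. By Proposition \ref{lie}(2) and Lemma \ref{basic}(1), the set $X_p\setminus\Omega_p$ is countable.

Let $X'$ consist of those $(p,t)\in X$ for which $t$ is outside $\Omega_p$ or is the midpoint of one of its components. The fibers $X'_p$ are countable. So the pieces given by Lemma \ref{basic}(1) for $X'$ have finite fibers, of bounded size. Enumerating these fibers, we see that $X'$ is a definable image of a subset of some $\Z^{m'}\times\R^{k-1}$. By induction, $f(X')\sub Y+B$.

For a component $I$ of $\Omega_p$, let $L(I)$ be the length of $I$ times the value of $\lambda(\|v_p\|)$ on $I$. If the numbers $L(I)$ are bounded, then $f(X)\sub Y+B+\exp(K)$ for a closed ball $K\sub\fr g$, and we are done.

Assume that they are unbounded. Reparametrize $I$ affinely by an interval of length $L=L(I)$. The new velocity has norm in $[1,\alpha)$ and monotone coordinates. So on one of $\lfloor\sqrt L\rfloor$ equal subintervals its oscillation is $O(L^{-1/2})$. Passing to a subsequence, we find intervals whose lengths tend to infinity and on which the velocity converges uniformly to some $\xi\neq0$. By Lemma \ref{criterion}, $\xi$ is a definable direction, a contradiction.
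\end{proof}

We now replace the countable set $Y$ by a subgroup. As in the study of semi-linear groups \cite{ElSt}, the point is that the group operation is locally affine. Here this holds only up to a bounded error, which we remove by taking limits.

\begin{prop}\label{lattice}
Let $G$ be a definable abelian group with no nonzero definable direction. Then there is a definable embedding $\tau:\Z^r\to G$ such that $G/\tau(\Z^r)$ is compact.
\end{prop}
\begin{proof}
Write $G=Y+B$ as in Lemma \ref{countablenet}. By Lemma \ref{tame}, we may take $B$ definable. By definable choice and Lemma \ref{basic}(1), there is a definable $\nu:G\to\Z^m$ such that
\begin{equation}\label{nu}
\nu(g)=\nu(g')\ \Longrightarrow\ g-g'\in B-B .
\end{equation}
Call a subset of $G$ \emph{covered} if it lies in $\tau(\Z^r)+K$, for some definable homomorphism $\tau$ and some compact $K$. A finite union of covered sets is covered.

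\begin{claim}
The image of every definable $f:\Z^k\to G$ is covered.
\end{claim}

Given the claim, $Y$ is covered and hence so is $G$. We make $\tau$ injective by restricting it to a subgroup $L$ with $L\cap\ker\tau=0$ and $L+\ker\tau$ of finite index. So it suffices to prove the claim.

We first make an observation. Call an ultrafilter $p$ on $\Z^k$ \emph{generic} if it contains no affine hyperplane. Along such a $p$, every nonzero integral linear form tends to $\pm\infty$. Consider a definable family of subsets of $\Z^k$, with $q$ and $\ell_1,\dots,\ell_s$ as in Lemma \ref{basic}(2). Choose $y_0$ with $y_0+q\Z^k\in p$, and choose $v\in\Z^k$ such that each $\ell_i(v)$ has the sign of $\lim_p\ell_i$. Then:
\begin{itemize}
\item[$(*)$] A member of the family belongs to $p$ if and only if it contains $y_0+qnv$ for all large $n$. In that case all its translates by $q\Z^k$ belong to $p$.
\end{itemize}

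We prove the claim by induction on $k$, the case $k=0$ being trivial. If it fails for $f$, then there is an ultrafilter $p$ on $\Z^k$ such that $f(S)$ is covered for no $S\in p$. By induction, $p$ is generic.

Let $p^j$ be the ultrafilter on $(\Z^k)^j$ given by ``for $p$-almost all $x_1$, \dots, for $p$-almost all $x_j$''. It is generic too. Take $j=m+1$. Presburger functions are piecewise affine, so there is a definable $Z\in p^j$ on which
\[
\nu\big(f(x_1)+\dots+f(x_j)\big)=A_1x_1+\dots+A_jx_j+c,
\]
with rational matrices $A_i$. Since $j>m$, for some $i$ the image of $A_i$ is contained in the sum of the images of $A_{i+1},\dots,A_j$. So there is a rational matrix $T$ with $A_i+(A_{i+1},\dots,A_j)T=0$.

Write $y=(x_{i+1},\dots,x_j)$, $F(y)=\sum_{l>i}f(x_l)$ and $p'=p^{j-i}$. If $i=j$, the tuple $y$ is empty and $F=0$. Fix $x_1,\dots,x_{i-1}$ so that, with $Z_x=\{y:(x_1,\dots,x_{i-1},x,y)\in Z\}$, the set $S=\{x:Z_x\in p'\}$ belongs to $p$.

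Apply $(*)$ to $p'$ and to the family consisting of the sets $Z_x$ and the sets
\[
\{y:F(y+e)-F(y)\in W\},
\]
where $e$ is an integral vector and $W$ is a translate of a ball in the chart of $G$. Let $q'$ be the resulting modulus. Choose $q$ such that all coordinates of $Td$ lie in $q'\Z$ whenever $d\in q\Z^k$. Let $L$ be the set of $d\in q\Z^k$ for which
\[
\tau(d)=\lim_{y\to p'}\big(F(y+Td)-F(y)\big)
\]
exists in $G$. By the translation invariance in $(*)$, $L$ is a subgroup and $\tau$ is a homomorphism. By the first part of $(*)$, $\tau$ is definable.

Now take $x,x'\in S$ with $d=x'-x\in q\Z^k$. For $p'$-almost all $y$ we have $y\in Z_x$ and $y+Td\in Z_{x'}$. For these $y$, the choice of $T$ and \eqref{nu} give
\[
f(x')-f(x)+F(y+Td)-F(y)\in B-B .
\]
Since $B-B$ is compact, $d\in L$ and $f(x')\in f(x)-\tau(d)+(B-B)$. Hence the image under $f$ of each residue class of $S$ modulo $q$ is covered. So $f(S)$ is covered, contradicting $S\in p$.
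\end{proof}

\subsection{Two corollaries}
\begin{cor}\label{countable}
A countable definable group has a subgroup of finite index which is definably isomorphic to some $\Z^r$.
\end{cor}
\begin{proof}
By Lemma \ref{basic}(1) and (2), the group is definably isomorphic to a group definable in Presburger arithmetic. By \cite{OV}, every such group has an abelian subgroup of finite index. The centralizer of that subgroup is a finite intersection of centralizers of elements. So its center is a definable abelian subgroup of finite index. Apply Proposition \ref{lattice}.
\end{proof}

For a definable abelian group $A$, the definable directions form a subspace $\fr v(A)$ of $\Lie(A)$, and $V(A)=\exp\fr v(A)$ is a vector group.

\begin{cor}\label{rigid}
The definable automorphisms of $A$ preserve $\fr v(A)$, and they induce a countable group of transformations of $\Lie(A)/\fr v(A)$.
\end{cor}
\begin{proof}
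The first assertion is clear. By Lemma \ref{lift}, $A/V(A)$ has no nonzero definable direction. So we may assume that $V(A)=0$. Let $\Gamma=\tau(\Z^r)$ be as in Proposition \ref{lattice}.

Every definable homomorphism $\psi:\Z\to A/\Gamma$ has finite image. Indeed, $A/\Gamma$ is covered by finitely many closed balls of charts. By Lemma \ref{basic}(2) and (3), $\psi(n)$ converges along some progression $n_0+q\N$, and then $\psi(q)=0$.

Hence, for every definable automorphism $\phi$, the image of $\phi(\Gamma)$ in $A/\Gamma$ is finite. As $A/\Gamma$ is compact, $L=\exp^{-1}(\Gamma)$ is a full lattice in $\Lie(A)$. By what we have just seen, the differential of $\phi$ preserves $L\otimes\Q$. Only countably many linear maps do so.
\end{proof}

\section{The unipotent part of $G$ and its quotient}

Call a definable group $U$ \emph{unipotent} if $\fr u$ is nilpotent and $\exp:\fr u\to U$ is a definable bijection. Then $U$ is definably isomorphic to the semialgebraic group $\la\fr u,*\ra$, where $*$ is given by the Campbell--Hausdorff formula.

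\begin{prop}\label{unipotent}
Every definable group $G$ has a normal unipotent subgroup $U$ such that $G/U$ has no nontrivial normal vector subgroup.
\end{prop}
\begin{proof}
We use induction on $\dim G$. We may assume that $G$ has a nontrivial normal vector subgroup $V$. Let $U$ be the preimage of the subgroup obtained for $G/V$. It is connected and simply connected.

For $\xi\in\fr u$, the action of $\exp(t\xi)$ on $V$ depends only on its image in $U/V$, so it is a definable function of $t$. By Lemma \ref{linear}(3), $\ad\xi$ is nilpotent on $\fr v$. It is also nilpotent on $\fr u/\fr v$. By Engel's theorem, $\fr u$ is nilpotent.

Choose a basis $\xi_1,\dots,\xi_d$ adapted to a full flag of ideals of $\fr u$ which passes through $\fr v$. By Lemma \ref{lift}, we may change the $\xi_i$ outside $\fr v$ by elements of $\fr v$ so that all $\xi_i$ are definable directions. Then $(t_i)\mapsto\prod\exp(t_i\xi_i)$ is a definable bijection $\R^d\to U$. Its composition with $\exp^{-1}$ is polynomial. Hence $\exp$ is definable on $\fr u$.
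\end{proof}

For a subspace $\fr a\sub\fr g$, let $C_G(\fr a)$ be the group of $g$ such that $\Ad g$ fixes $\fr a$ pointwise. It is closed and definable.

\begin{prop}\label{reductive}
Assume that the definable group $G$ has no nontrivial normal vector subgroup. Then $\fr g=\fr z\oplus\fr h$, with $\fr z$ central and $\fr h=[\fr g,\fr g]$ semisimple. Moreover, there is a definable embedding $\tau:\Z^r\to C_G(\fr h)$ whose image is cocompact in $C_G(\fr h)$ and is centralized by a definable subgroup of finite index in $G$.
\end{prop}
\begin{proof}
\textbf{Step 1.} For an abelian subalgebra $\fr a$, let $A(\fr a)$ be the center of $C_G(\fr a)$. This is a closed definable abelian subgroup which contains $\exp\fr a$. It is normalized by every element which normalizes $\fr a$. A one-parameter group with countable image is trivial. So Corollary \ref{rigid} gives, for every subalgebra $\fr b$,
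\begin{equation}\label{bracket}
[\fr b,\fr a]\sub\fr a\ \Longrightarrow\ [\fr b,\fr a]\sub\fr v(A(\fr a)).
\end{equation}

Let $\fr n$ be the largest nilpotent ideal of $\fr g$ and let $\fr z$ be the center of $\fr n$. Then $V(A(\fr z))$ is normal in $G$, hence trivial. So $\fr z$ contains no nonzero definable direction, and $[\fr g,\fr z]=0$ by \eqref{bracket}.

If $\fr n\neq\fr z$, choose $\xi\in\fr n\setminus\fr z$ with $[\fr n,\xi]\sub\fr z$. By \eqref{bracket} for $\fr a=\R\xi+\fr z$ and $\fr b=\fr n$, the space $[\fr n,\xi]$ consists of definable directions. So it is zero, contradicting $\xi\notin\fr z$. Thus $\fr n=\fr z$ is central.

The derived algebra of the radical lies in $\fr n$. So the radical is nilpotent and equals $\fr z$. The Levi decomposition now gives $\fr g=\fr z\oplus\fr h$.

\smallskip
\textbf{Step 2.} Let $E=C_G(\fr h)$. Its Lie algebra is $\fr z$. We claim that $E$ acts on $\fr z$ through a finite group.

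The image of $E$ in $\GL(\fr z)$ is countable and definable. Suppose that it is infinite. By Corollary \ref{countable} and Lemma \ref{linear}(2), it contains a diagonalizable $M\neq1$, with eigenvalues in $\Lambda$, such that $n\mapsto M^n$ is definable. Replacing $M$ by its inverse if necessary, we may assume that its largest eigenvalue $\mu$ exceeds $1$.

Let $\xi\neq0$ satisfy $M\xi=\mu\xi$. Choose definably $g_n\in E$ acting as $M^n$. With $\kappa$ the chart of $E$, we have $\kappa(x)=\exp(x+o(\|x\|))$. Since $\|M^n\|=O(\mu^n)$, it follows that
\[
\exp(t\xi)=\lim_{n\to\infty}g_n\,\kappa(\mu^{-n}t\xi)\,g_n^{-1}.
\]
So $\xi\in\fr z$ is a definable direction, contradicting Step 1.

\smallskip
\textbf{Step 3.} Let $E_1$ be the kernel of the action of $E$ on $\fr z$. Its center $Z$ contains $E_1^0$, so $E_1/Z$ is countable. By Corollary \ref{countable}, $E_1/Z$ contains a definable copy of $\Z^k$ with finite index. The commutator induces a definable bilinear map $\beta:\Z^k\times\Z^k\to Z$.

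Every $\beta(x,y)$ has finite order. Otherwise the equation $\beta(nx,ny)=\beta(mx,y)$ would define the relation $m=n^2$, which is not a Presburger set. Hence $\beta$ is trivial on $q\Z^k\times q\Z^k$ for some $q\geq 1$. The preimage $E_2$ of $q\Z^k$ is then a definable abelian subgroup of finite index in $E$.

Apply Proposition \ref{lattice} to $E_2$ to obtain $\tau$. The centralizer of $\tau(\Z^r)$ in $G$ is definable and contains $E_2H$, where $H$ is generated by $\exp\fr h$. The inner automorphisms of $\fr h$ have finite index in $\operatorname{Aut}(\fr h)$. So $EH$, and hence $E_2H$, has finite index in $G$.
\end{proof}

\section{Replacing $\Lambda$ with the multiplicative group}

\subsection{Extensions of $\Z^r$ by vector groups}
We do not claim that the lattice of Proposition \ref{reductive} lifts definably over the unipotent part. The following lemma makes such a lifting unnecessary.

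\begin{lemma}\label{interpolate}
Let $0\to V\to P\to\Z^r\to0$ be an exact sequence of definable abelian groups and maps, with $V=\R^e$. After replacing $P$ by the preimage of some $q\Z^r$, and identifying $q\Z^r$ with $\Z^r$, there is a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
0&\longrightarrow&V&\longrightarrow&P&\longrightarrow&\Z^r&\longrightarrow&0\\
&&\big\|&&\big\downarrow&&\big\downarrow\rlap{$\scriptstyle n\mapsto\alpha^n$}&&\\
0&\longrightarrow&V&\longrightarrow&\wh P&\longrightarrow&\R_{>0}^r&\longrightarrow&1
\end{array}
\]
in which $\wh P$ is abelian, the bottom row is $\CR$-definable and the middle map is definable.
\end{lemma}
\begin{proof}
Assume first that $r=1$, and let $s:\Z\to P$ be a definable section. By Lemma \ref{basic}(3), there are $q\geq1$ and an $\CR$-definable $\Phi:\R_{>0}^2\to V$ such that
\[
s(m)+s(n)-s(m+n)=\Phi(\alpha^m,\alpha^n)
\]
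whenever $n\in q\N$ is large and $m\in q\N$ is large in terms of $n$.

Let $\mathcal G$ be the group of germs at $x=+\infty$ of maps
\[
(x,v)\mapsto(xy,\,v+\phi(x)),
\]
with $y>0$ and $\phi$ an $\CR$-definable function to $V$. The constant translations form a central copy of $V$ in $\mathcal G$. By o-minimality, such a germ is determined by its restriction to $\alpha^{q\N}\times V$. Let $g_y$ be the germ with multiplier $y$ and $\phi=\Phi(\cdot,y)$.

Identify $s(m)+v\in P$ with $(\alpha^m,v)$. For large $n\in q\N$, translation by $s(n)$ is then the restriction of $g_{\alpha^n}$. Hence
\begin{equation}\label{germs}
g_yg_{y'}=g_{y'}g_y\in g_{yy'}V
\end{equation}
for all large $y,y'\in\alpha^{q\N}$. Condition \eqref{germs} is $\CR$-definable. Using o-minimality first in $y'$ and then in $y$, we find $y_0>1$ such that it holds for every real $y>y_0$ and every real $y'$ which is large in terms of $y$.

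If $y,z>y_0$ and $y'$ is large, then modulo $V$ we have
\[
g_{yz}g_{y'}=g_{yzy'}=g_yg_zg_{y'} .
\]
So $y\mapsto g_yV$ is multiplicative on $(y_0,\infty)$, and it extends to a homomorphism $\R_{>0}\to\mathcal G/V$. Let $\wh P$ be the preimage in $\mathcal G$ of its image.

The elements of $\wh P$ are the germs $g_yg_z^{-1}v$, with $y,z>y_0$ and $v\in V$. They form an $\CR$-definable family, so $\wh P$ is an $\CR$-definable central extension of $\R_{>0}$ by $V$. Its commutator pairing is bimultiplicative, and by \eqref{germs} it is trivial. So $\wh P$ is abelian.

Every element of $P$ above $q\Z$ acts by translation as the restriction of a unique element of $\wh P$. This gives a definable isomorphism onto the preimage of $\alpha^{q\Z}$, which is the identity on $V$. Finally, compose $\wh P\to\R_{>0}$ with the $q$-th root.

For general $r$, apply this, with a common $q$, to the preimages $P_i$ of the coordinate axes. The group $P$ is the quotient of $\prod P_i$ by $\{(v_i)\in V^r:\sum v_i=0\}$. Let $\wh P$ be the same quotient of $\prod\wh P_i$. For $r=0$ take $\wh P=V$.
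\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Let $U$ be as in Proposition \ref{unipotent}, and let $\ov G=G/U$. Apply Proposition \ref{reductive} to $\ov G$. We obtain $\ov{\fr g}=\fr z\oplus\ov{\fr h}$ and $\tau:\Z^r\to\ov G$. We replace $G$ by a definable subgroup of finite index so that:
\begin{itemize}
\item $\tau(\Z^r)$ is central in $\ov G$;
\item $\ov G$ acts on $\ov{\fr h}$ by inner automorphisms;
\item $\ov E/\tau(\Z^r)$ is compact, where $\ov E=C_{\ov G}(\ov{\fr h})$.
\end{itemize}
Let $S$ be the preimage of $\tau(\Z^r)$ in $G$. These conditions imply that $G^0S$ has finite index in $G$. They persist if we \emph{shrink the lattice}, that is, replace $\tau(n)$ by $\tau(qn)$. They also persist if we replace $G$ by a definable subgroup of finite index which contains $S$.

We construct $N$ in five steps.

\medskip
\noindent\textbf{Step 1.} We find an abelian supplement to $U$ in $S$.

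\begin{claim}\label{supplement}
After shrinking the lattice and passing to finite index in $G$, there is a definable abelian subgroup $P\sub S$ such that:
\begin{enumerate}
\item $S=UP$, and $V_0=U\cap P$ is a vector group;
\item $G=U\,C_G(P)$;
\item there is a homomorphism of real algebraic groups $\rho:\mathbb G_m^r\to\GL(\fr g)$ such that $\Ad z=\rho(\alpha^n)$ whenever $z\in P$ lies above $\tau(n)$.
\end{enumerate}
\end{claim}
\begin{proof}
As $\fr u$ is a nilpotent ideal, $\Ad U=\exp(\ad\fr u)$ is the group of real points of a unipotent algebraic group $\mathbf U$. Let $\mathbf S$ be the Zariski closure of $\Ad S$. The induced homomorphism from $\Z^r$ to the linear group $(\mathbf S/\mathbf U)(\R)$ is definable. By Lemma \ref{linear}(2), after shrinking the lattice it is $n\mapsto\rho(\alpha^n)$ with $\rho$ algebraic, and $\mathbf S/\mathbf U$ is a split torus.

Hence $\mathbf S=\mathbf U\rtimes\mathbf T$ for a torus $\mathbf T$ over $\R$, and any two such tori are conjugate under $\mathbf U(\R)$ (see \cite[10.6 and 19.2]{borel}). We regard $\rho$ as a map to $\mathbf T$. The group $\Ad G$ normalizes $\mathbf S$ and acts trivially on $\mathbf S/\mathbf U$. Therefore $G=UD_1$, where $D_1$ is the group of $g$ such that $\Ad g$ centralizes $\mathbf T$.

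Let $P_1=S\cap\Ad^{-1}(\mathbf T(\R))$. Then $P_1\sub D_1$ and $S=UP_1$. The group $V=U\cap P_1=U\cap\ker\Ad$ is a normal vector subgroup of $G$, centralized by $G^0$. Moreover, $[D_1,P_1]\sub V$.

Write $V=V_0\oplus V_1$, where $V_0$ is the fixed space of $\mathbf T$ and $V_1$ is the sum of the other weight spaces. Both are normalized by $D_1$. Choose $x\in P_1$ such that $1-\Ad x$ is invertible on $V_1$. Put
\[
D_2=\{d\in D_1:dxd^{-1}x^{-1}\in V_0\},\qquad P=P_1\cap D_2 .
\]
Conjugation by $w\in V_1$ sends $vx$, with $v\in V$, to $(v+(1-\Ad x)w)x$. It follows that $D_1=V_1D_2$ and $D_2\cap V=V_0$. Hence $G=UD_2$, $S=UP$, $U\cap P=V_0$ and $[D_2,P]\sub V_0$.

Let $D_3$ be the centralizer of $V_0$ in $D_2$. It contains $P$. For $d\in D_3$, the map $z\mapsto dzd^{-1}z^{-1}$ induces a definable homomorphism from $P/V_0=\Z^r$ to $V_0$. By Lemma \ref{linear}(1), it is trivial. So $D_3$ centralizes $P$, and in particular $P$ is abelian.

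Finally, $D_3$ contains $(D_2\cap G^0)P=D_2\cap G^0S$, so it has finite index in $D_2$. We replace $G$ by $UD_3$.
\end{proof}

We shrink the lattice once more and take $\wh P\supseteq P$ as in Lemma \ref{interpolate}. The conclusions of the claim still hold. For $a\in\wh P$, we write $\rho(a)$ for the value of $\rho$ at the image of $a$ in $\R_{>0}^r$.

\medskip
\noindent\textbf{Step 2.} We separate the semisimple part. Let $D_0=C_G(P)$, and let $\fr h$ be a Levi subalgebra of $\Lie(D_0)$. It maps isomorphically onto $\ov{\fr h}$.

Let $\fr r$ be the radical of $\Lie(D_0)$. It maps into $\fr z$, so $[\Lie(D_0),\fr r]\sub\fr u$. By Mal'cev's theorem, any two Levi subalgebras of $\Lie(D_0)$ are therefore conjugate under $U\cap D_0$. Hence $G=UD$, where $D$ is the normalizer of $\fr h$ in $D_0$.

Let $H\sub D$ be the connected Lie subgroup with Lie algebra $\fr h$, with its own Lie topology. It need not be closed or definable. Let $E=C_D(\fr h)$. Since $D$ acts on $\fr h\cong\ov{\fr h}$ by inner automorphisms, $D=EH$. The groups $E$ and $H$ commute, $P$ is central in $D$, and $E$ maps onto $\ov E$.

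As $\ov E/\tau(\Z^r)$ is compact, Lemma \ref{tame} gives a tame map $\theta:Y\to E$ with $UE=UP\,\theta(Y)$.

\medskip
\noindent\textbf{Step 3.} We parametrize $H$ modulo its center. The group $\Ad H\sub\GL(\fr g)$ is connected and semisimple, hence semialgebraic.

\begin{claim}
There are a semialgebraic set $X$ and a continuous map $\eta:X\to H$, definable as a map to $G$, such that $\Ad\circ\,\eta$ is a semialgebraic surjection onto $\Ad H$.
\end{claim}
\begin{proof}
We may assume that $\fr h\neq0$. Choose a small $\xi\in\fr h$ with a nonzero component in every simple factor. Let $\mathcal C$ be the conjugacy class of $e^{\ad\xi}$ in $\Ad H$.

The union of the semialgebraic sets $(\mathcal C\mathcal C^{-1})^k$ is a path connected normal subgroup, hence a connected normal Lie subgroup. It is nontrivial in every simple factor, so it equals $\Ad H$. By Baire's theorem, one of these sets contains a neighborhood of $1$. Being invariant under conjugation, it then contains all unipotent elements, by the Jacobson--Morozov theorem.

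In an Iwasawa decomposition of $\Ad H$, the first factor is compact and the last consists of unipotent elements. The middle one is a product of finitely many diagonal subgroups of homomorphic images of $\mathrm{SL}_2(\R)$. So its elements are products of boundedly many unipotent elements. Hence $\Ad H=(\mathcal C\mathcal C^{-1})^k$ for some $k$.

Put $X=(\Ad H)^{2k}$ and
\[
\eta(x_1,\dots,x_{2k})=\exp(x_1\xi)\exp(-x_2\xi)\cdots\exp(x_{2k-1}\xi)\exp(-x_{2k}\xi).
\]
This map is definable, because $\exp(x\xi)=g\exp(\xi)g^{-1}$ for any $g\in G$ with $\Ad g=x$.
\end{proof}

Since $H\cap\ker\Ad\sub E$, we now have
\begin{equation}\label{product}
G=U\,P\,\theta(Y)\,\eta(X).
\end{equation}

\medskip
\noindent\textbf{Step 4.} We push $G$ out along $P\to\wh P$. Pushouts of abelian groups are used in a similar way in \cite{EP}. Here we must also account for the action on $U$.

The set $\Lambda^r$ is Zariski dense in $\mathbb G_m^r$. So, by Claim \ref{supplement}(3), each $\rho(a)$ restricts to an automorphism of $\fr u$, commutes with $\Ad D$, and fixes every $u\in\fr u$ with $\exp(u)\in D$. Hence
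\[
a\cdot(\exp(u)\,d)=\exp(\rho(a)u)\,d\qquad(a\in\wh P,\ u\in\fr u,\ d\in D)
\]
is a well-defined action of $\wh P$ on $G$ by automorphisms. An element $z\in P$ acts as conjugation by $z$. So $\Delta=\{(z^{-1},z):z\in P\}$ is a central subgroup of $G\rtimes\wh P$. We define the abstract group
\[
N=(G\rtimes\wh P)/\Delta .
\]
Both $G$ and $\wh P$ embed in $N$. There $G$ is normal, $\wh P$ commutes with $D$, $G\cap\wh P=P$, and
\[
N/G=\wh P/P=\T^r .
\]
By \eqref{product}, the following map is surjective:
\[
\Theta:\fr u\times\wh P\times Y\times X\to N,\qquad\Theta(u,a,y,x)=\exp(u)\,a\,\theta(y)\,\eta(x).
\]
Its domain is $\CR$-definable.

\medskip
\noindent\textbf{Step 5.} It remains to see that $N$ is $\CR$-definable.

\begin{claim}
The relation $\Theta(p)\Theta(p')=\Theta(p'')$ is $\CR$-definable.
\end{claim}
\begin{proof}
Write $p=(u,a,y,x)$, and similarly for $p'$ and $p''$. The groups $\wh P$, $E$ and $H$ commute with each other. So the relation is equivalent to
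\begin{equation}\label{relation}
\exp(w)\,b\,e\,h=1,
\end{equation}
where
\begin{align*}
w&=(-u'')*u*\big(\rho(a)\Ad\theta(y)\Ad\eta(x)\,u'\big), & b&=aa'(a'')^{-1},\\
e&=\theta(y)\theta(y')\theta(y'')^{-1}, & h&=\eta(x)\eta(x')\eta(x'')^{-1}.
\end{align*}
By Lemma \ref{tame} and Step 3, $w$ and $b$ are $\CR$-definable functions of $(p,p',p'')$, and $e$ is a tame map on $Y^3$.

Assume \eqref{relation}. Then $b\in G\cap\wh P=P$. Reducing modulo $U$, we see that $h$ acts trivially on $\ov{\fr h}\cong\fr h$. So $h$ lies in the center of $H$, which is discrete in $H$.

The set of $(x,x',x'')$ for which $h$ acts trivially on $\fr h$ is semialgebraic. By continuity, $h$ is constant on each of its finitely many connected components. (This is the finiteness phenomenon which underlies the treatment of covers in \cite{HPP}.) We may therefore fix the value of $h$.

Now $eh$ ranges over a compact set. If $b$ lies above $\tau(n)$, then $\tau(-n)$ is the image of $eh$ in $\ov G$. As $\tau(\Z^r)$ is closed and discrete, only finitely many $n$ can occur. Fix one of them, and fix $z\in P$ above $\tau(n)$.

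The condition $b\in V_0z$ is $\CR$-definable, and so is the element $v\in\fr u$ with $b=\exp(v)z$. Equation \eqref{relation} becomes
\[
\exp(w*v)\,z\,e\,h=1 .
\]
Since $U$ is closed, this forces $w*v$ into a fixed closed ball $K\sub\fr u$. The map $\exp$ is a definable homomorphism on $\la\fr u,*\ra$, so it is tame on $K$. By Lemma \ref{tame}, the last equation is an $\CR$-definable condition on $(w*v,y,y',y'')\in K\times Y^3$.
\end{proof}

Fixing $p'$ with $\Theta(p')=1$, we see that the relation $\Theta(p)=\Theta(p'')$ is $\CR$-definable too. By definable choice in $\CR$, we may thus regard $N$ as an $\CR$-definable group and $\Theta$ as an $\CR$-definable map.

The restriction of $\Theta$ to $\fr u\times P\times Y\times X$ is also definable as a map to the original group $G$, and it is onto $G$ by \eqref{product}. So the embedding $G\to N$ is definable. The map $N\to\T^r$ sends $\Theta(u,a,y,x)$ to the class of $a$, so it is definable as well. This proves Theorem \ref{thm1}.\qed

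\section{Examples}

\begin{example}
Let $G=\R\rtimes\Lambda$, with $\Lambda$ acting by multiplication. The proof gives $U=\R$, $P=\Lambda$ and $N=\R\rtimes\R_{>0}$.
\end{example}

\begin{example}
Let $G$ be the universal cover of $\mathrm{SL}_2(\R)$. It is definable, as $\Z\times\mathrm{SL}_2(\R)$ with a semialgebraic cocycle $c$ of finite image (see \cite{HPP}). We can take for $N$ the central extension of $\mathrm{SL}_2(\R)$ by $\R_{>0}$ with cocycle $\alpha^c$. Since $G$ is not a linear Lie group, $N$ cannot in general be chosen linear.
\end{example}

\begin{example}\label{ex-spiral}
Let $\CR=\R_{an}$ and $\omega=2\pi/\log\alpha$. The spiral
\[
\Sigma=\{te^{i\omega\log t}:t>0\}\sub\mathbb C^\times
\]
is definable, because $e^{i\omega\log t}$ depends only on $t/\lambda(t)$. The group $G=\mathbb C\rtimes\Sigma$ is connected and has trivial center, so it covers no group other than itself. It is not definably isomorphic to an $\CR$-definable group: the image of its adjoint action on $[\fr g,\fr g]$ is $\Sigma$, which meets the real scalars in $\Lambda$. Here we can take $N=\mathbb C\rtimes\mathbb C^\times$.
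\end{example}

\begin{example}\label{ex-dihedral}
The infinite dihedral group $G$ is definable, but there is no sequence as in Theorem \ref{thm1} with $G_1=G$. Indeed, $G$ would be a discrete normal subgroup of $N$, so it would be centralized by $N^0$. Then $G\cap N^0$ would be central and of finite index in $G$, whereas $G$ has trivial center.
\end{example}

\section{Arbitrary o-minimal structures and the real field}

\begin{proof}[Proof of Theorem \ref{thm2}]
$(3)\Rightarrow(1)$. Take $G_1$ and $N$ as in Theorem \ref{thm1}, and let $k=[G:G_1]$. A choice of coset representatives gives the usual embedding of $G$ into $G_1^k\rtimes\mathrm{Sym}(k)$, and this embedding is definable. Compose it with the embedding into $N^k\rtimes\mathrm{Sym}(k)$.

$(1)\Rightarrow(2)$. If the subset $\Z$ of $\R$ is definable, then so is every computable group, for example the direct sum of countably many copies of $\mathrm{Sym}(3)$. This group has an infinite strictly descending chain of centralizers of finite sets. By the descending chain condition on definable subgroups \cite{pillay}, it embeds in no $\CR$-definable group.

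$(2)\Rightarrow(3)$. If (3) fails, then by Miller's results on growth \cite{miller-exp}, $\CR$ defines $t\mapsto t^s$ for some irrational $s$. So both $\alpha^{\Z}$ and $\alpha^{s\Z}$ are definable. By \cite{hier}, so is the subset $\Z$ of $\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Proposition \ref{lie}(3), the homomorphism $N\to\T^r$ of Theorem \ref{thm1} is locally semialgebraic.

Conversely, let $\chi:N\to\T^r$ be locally semialgebraic. We show that it is definable. By \cite{pillay} and \cite{HP}, $N$ is a Nash group. It is a finite union of images of open boxes under Nash maps. On each box, $\chi$ lifts to an analytic, locally semialgebraic map to $\R_{>0}^r$. Each coordinate of the lift satisfies a nontrivial polynomial equation locally, and hence on the whole box. It is therefore semialgebraic \cite[Section 8.1]{BCR}. Since the projection $\R_{>0}\to\T$ is $t\mapsto t/\lambda(t)$, the map $\chi$ is definable, and so is its kernel.
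\end{proof}

\section{Appendix: terms and Presburger sets}

We prove Lemma \ref{basic}. Parts (1)--(3) are standard consequences of the analysis in \cite{vdd-two} and \cite{miller-tame}.

\begin{proof}[Proof of (1)]
Write $f$ and the characteristic function of $X$ as terms. List their subterms of the form $\lambda(t_i)$, with inner ones first. Put $\gamma_i(x)=\lambda(t_i(x))$ if $t_i(x)>0$, and $\gamma_i(x)=1$ otherwise.

For $\gamma\in\Lambda^m$, the condition $\gamma(x)=\gamma$ says that, for each $i$, either $\gamma_i\leq t_i<\alpha\gamma_i$, or $t_i\leq0$ and $\gamma_i=1$. Substitute the earlier values of $\lambda$ into each $t_i$. The condition then becomes $\CR$-definable in $(\gamma,x)$, and so do $X$ and $f$ where it holds.

If $X$ is countable, the sets $X_\gamma$ are finite and of bounded size. We code $x\in X_\gamma$ by $\gamma$ and by the position of $x$ in the lexicographic order.
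\end{proof}

\begin{proof}[Proof of (2)]
Work in a sufficiently saturated elementary extension, in which $\Lambda$ is interpreted by $\Lambda^*$. Let $v$ be the valuation whose ring is the convex hull of $\R$. Let $K$ be a small substructure in the language of Fact \ref{qe}, and let $a\in\Lambda^*\setminus K$.

Two elements of $\Lambda^*$ with the same value differ by a standard power of $\alpha$. So $v(a)\notin v(K^\times)$. By the valuation inequality \cite[Section 5]{vdd-T}, the $\CR$-definable closure $K\la a\ra$ has value group $v(K^\times)\oplus\Q v(a)$.

For each $n\geq1$, some $a\alpha^j$ has an $n$-th root in $\Lambda^*$. So the pure subgroup $\Lambda'$ of $\Lambda^*$ generated by $\Lambda^*\cap K$ and $a$ lies in $K\la a\ra$ and attains every value there. Thus, for positive $x\in K\la a\ra$, the element $\lambda(x)$ is the largest element of $\Lambda'$ which is at most $x$.

Let $a'\in\Lambda^*$ have the same Presburger type as $a$ over $\Lambda^*\cap K$. Then it realizes the same cut over $K$. The resulting isomorphism $K\la a\ra\to K\la a'\ra$ sends $\Lambda'$ to the corresponding group for $a'$, so it commutes with $\lambda$.

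Iterating and using Fact \ref{qe}, we see that the type over $K$ of a tuple from $\Lambda^*$ is determined by its Presburger type over $\Lambda^*\cap K$. By compactness, the members of a definable family of subsets of $(\Lambda^*)^k$ are defined by instances of finitely many Presburger formulas. The same then holds in $\CM$. Quantifier elimination for Presburger arithmetic gives (2).
\end{proof}

\begin{proof}[Proof of (3)]
By (1), $f(n)=F(\alpha^{\gamma(n)},\alpha^n)$, with $F$ $\CR$-definable and $\gamma:\Z^k\to\Z^m$ definable. By (2), $\gamma$ is a Presburger function, so it is piecewise affine over $\Q$. On each piece, $\alpha^{\gamma(n)}$ is a semialgebraic function of $\alpha^n$.
\end{proof}

\begin{proof}[Proof of (4)]
Let $F(t,y)$ be an $\CR$-definable real function and $J$ an interval. There are a subinterval of $J$, $M\in\N$ and $r\in\Q$ such that, for all $t\geq M$ and all $y$ in the subinterval,
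\begin{equation}\label{growth}
\text{either always }F(t,y)=0,\quad\text{or always }M^{-1}\leq t^{-r}|F(t,y)|\leq M .
\end{equation}
Indeed, these alternatives define countably many $\CR$-definable sets of $y$, and they cover $J$.

Call a \emph{window} a pair consisting of an infinite arithmetic progression in $\N$ and an open interval $J\sub(1,\alpha)$. We claim that, for every term $\sigma(x)$, each window contains a smaller one on which $\sigma(\alpha^ny)=F(\alpha^n,y)$, with $F$ $\CR$-definable.

In the induction on terms, only $\lambda$ needs attention. Shrink the window so that \eqref{growth} holds and the fractional part $s$ of $rn$ is constant. With $t=\alpha^n$, we then have
\[
\lambda(F)=\alpha^{-s}t^r\,\lambda(\alpha^st^{-r}F).
\]
By \eqref{growth}, the argument of $\lambda$ on the right stays in a set on which $\lambda$ is semialgebraic. This proves the claim.

Thus, on some window, $g(\alpha^ny)=F(\alpha^n,y)$, and each coordinate of $F$ satisfies $|F_i|\leq Mt^r$. Fix an integer $k>\max(r,0)$. By o-minimality, there is $b$ such that, for all $t$ and $M'$, removing finitely many points divides $J$ into at most $b$ intervals of the following kind. On each of them $F(t,\cdot)$ is $C^k$, and each $|\partial_y^kF_i|$ is either everywhere at most $M't^r$ or everywhere greater.

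In the second case, the mean value theorem for $k$-th differences bounds the length of the interval by $2k(M/M')^{1/k}$. Choose $M'$ so that this is less than $|J|/b$. Then on the longest interval all $|\partial_y^kF_i|$ are at most $M't^r$.

In the variable $x=\alpha^ny$, this interval has length at least $\alpha^n|J|/b$, and on it $\|g^{(k)}\|=O(\alpha^{(r-k)n})$. Let $n\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{borel} A. Borel, \emph{Linear algebraic groups}, second edition, Springer, 1991.

\bibitem{vdd-two} L. van den Dries, \emph{The field of reals with a predicate for the powers of two}, Manuscripta Math. 54 (1985), 187--195.

\bibitem{vdd-T} L. van den Dries, \emph{$T$-convexity and tame extensions II}, J. Symbolic Logic 62 (1997), 14--34.

\bibitem{el} P. E. Eleftheriou, \emph{Characterizing o-minimal groups in tame expansions of o-minimal structures}, arXiv:1805.11500.

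\bibitem{EP} P. E. Eleftheriou and Y. Peterzil, \emph{Definable groups as homomorphic images of semi-linear and field-definable groups}, Selecta Math. 18 (2012), 905--940.

\bibitem{ElSt} P. E. Eleftheriou and S. Starchenko, \emph{Groups definable in ordered vector spaces over ordered division rings}, J. Symbolic Logic 72 (2007), 1108--1140.

\bibitem{forn} A. Fornasiero, \emph{Groups and rings definable in d-minimal structures}, preprint, 2012.

\bibitem{hier} P. Hieronymi, \emph{Defining the set of integers in expansions of the real field by a closed discrete set}, Proc. Amer. Math. Soc. 138 (2010), 2163--2168.

\bibitem{HWX} P. Hieronymi, E. Walsberg and S. Xu, \emph{Expansions of the real field by discrete subgroups of $\mathrm{Gl}_n(\mathbb C)$}, arXiv:1809.02273.

\bibitem{HPP} E. Hrushovski, Y. Peterzil and A. Pillay, \emph{On central extensions and definably compact groups in o-minimal structures}, J. Algebra 327 (2011), 71--106.

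\bibitem{HP} E. Hrushovski and A. Pillay, \emph{Groups definable in local fields and pseudo-finite fields}, Israel J. Math. 85 (1994), 203--262.

\bibitem{miller-exp} C. Miller, \emph{Exponentiation is hard to avoid}, Proc. Amer. Math. Soc. 122 (1994), 257--259.

\bibitem{miller-tame} C. Miller, \emph{Tameness in expansions of the real field}, Logic Colloquium '01, Lect. Notes Log. 20, 2005, 281--316.

\bibitem{OV} A. Onshuus and M. Vicar\'ia, \emph{Definable groups in models of Presburger arithmetic}, Ann. Pure Appl. Logic 171 (2020), 102795.

\bibitem{PeSta} Y. Peterzil and S. Starchenko, \emph{On torsion-free groups in o-minimal structures}, Illinois J. Math. 49 (2005), 1299--1321.

\bibitem{PeSt} Y. Peterzil and C. Steinhorn, \emph{Definable compactness and definable subgroups of o-minimal groups}, J. London Math. Soc. 59 (1999), 769--786.

\bibitem{pillay} A. Pillay, \emph{On groups and fields definable in o-minimal structures}, J. Pure Appl. Algebra 53 (1988), 239--255.

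\bibitem{var} V. S. Varadarajan, \emph{Lie groups, Lie algebras, and their representations}, Springer, 1984.

\end{thebibliography}

\end{document}
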